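\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Global synchronization thresholds in driven versus autonomous coupled chaotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A coupled map lattice under a uniform chaotic drive, and the autonomous system obtained by replacing the drive with the mean field, are known to have the same linear threshold for synchronization. Here the two systems are compared for arbitrary initial states. It is proved that the linear threshold is the exact global threshold of the driven lattice, for the fully chaotic logistic map and for all full skew tent maps, with error bounds independent of the size, the nonnegative local couplings and the initial state. The autonomous system behaves differently. For the logistic map its size-independent global threshold is exactly $3/4$, against $1/2$ for the driven lattice, and in between it has exponentially many desynchronized periodic attractors when the local coupling is weak. For the logarithmic map, any coupling above $1/2$ synchronizes the driven system almost surely, while no coupling below $1$ does so on all autonomous networks.
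\end{abstract}
\maketitle

The analogy between an external drive and a global interaction is a useful guide to collective behavior in coupled map lattices \cite{CPP}. Pineda and Cosenza \cite{PC} showed that a driven lattice and its autonomous counterpart share the linear stability condition for synchronized chaos, and this equivalence has since been carried over to generalized synchronization and to coexisting fields \cite{AC1,AC2}. Linear stability does not decide the fate of an arbitrary initial state, because of riddling, bubbling and finite-amplitude instabilities \cite{AYYK,ABS,CT}. General criteria for global synchronization use the largest slope of the local map instead of its Lyapunov exponent \cite{JJ,EL}. Sharp global thresholds have been obtained for maps whose slope has constant modulus, where these two quantities give the same condition \cite{JK,PPVL,ZW}. Nonconstant slopes have been analyzed for a pair of skew tent maps \cite{HM} and for rings of a few logistic maps \cite{LW}. For large systems of globally coupled logistic maps, bifurcation studies have found many coexisting attractors, among them strongly asymmetric two-cluster states \cite{BJP,PMM}. In this paper we go from the linear comparison of Ref.~\cite{PC} to a global one. We prove that a driven lattice of any size synchronizes globally all the way down to the Lyapunov threshold, and that the autonomous system needs the full largest-slope threshold. Thus the equivalence fails globally, inside the region where both synchronized states are linearly stable.

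As the driven system we take
\begin{equation}\label{driven}
{\bf x}_{t+1}=A\,{\bf f}({\bf x}_t)+\epsilon_2\,y_{t+1}{\bf 1},\qquad y_{t+1}=f(y_t),
\end{equation}
where ${\bf x}_t=(x_t^1,\dots,x_t^N)$, ${\bf f}$ applies the local map $f$ to each component, ${\bf 1}=(1,\dots,1)$, and $0<\epsilon_2<1$. The associated autonomous system is
\begin{equation}\label{auto}
{\bf x}_{t+1}=A\,{\bf f}({\bf x}_t)+\epsilon_2\,h_t{\bf 1},\qquad h_t=\frac1N\sum_i f(x_t^i).
\end{equation}
Throughout, $A$ has nonnegative entries and all its row sums equal
\[
a=1-\epsilon_2 .
\]
The ring of Ref.~\cite{PC} is $A=aI+\epsilon_1L/2$, where $L$ is the nearest-neighbor Laplacian and $0\le\epsilon_1\le a$. The eigenvalues of $A$ have modulus at most $a$. Hence both synchronized states are linearly stable when
\begin{equation}\label{lin}
a\,e^{\lambda}<1,
\end{equation}
where $\lambda$ is the Lyapunov exponent of $f$.

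We use the maximum norm. An orbit \emph{synchronizes} if $\|{\bf x}_t-y_t{\bf 1}\|$ in Eq.~(\ref{driven}), or $\max_{i,j}|x_t^i-x_t^j|$ in Eq.~(\ref{auto}), decays exponentially. Synchronization is \emph{global} if this happens for Lebesgue almost every initial condition, including that of the drive.

Consider first the driven lattice. Let $f$ be a continuous map of a compact interval $\mathcal I$ into itself, of class $C^2$ on finitely many closed pieces, with an ergodic invariant probability $\mu$ equivalent to Lebesgue measure. Assume that $\ln|f'|$, and the logarithm of the distance to any break point, are $\mu$-integrable.

The drive can also stabilize unstable cycles of $f$ \cite{PC}, and this provides the link between linear and global stability. Let $\bar x$ be a point of period $p$ whose orbit avoids the break points. Let $R_y(x)$ be the state reached in $p$ steps by a single element, $x\mapsto af(x)+\epsilon_2y_{t+1}$, when the drive starts at $y$. We say that condition (P) holds if, for some such cycle,
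\[
1<|(f^p)'(\bar x)|<a^{-p},\qquad R_{\bar x}^{\,l}(\mathcal I)\to\{\bar x\}\quad(l\to\infty).
\]

\medskip
\noindent{\bf Theorem 1.} {\it (i) Suppose that Eq.~(\ref{lin}) and (P) hold. For almost every $y_0$ there are intervals $H_t$, independent of $N$, $A$ and ${\bf x}_0\in\mathcal I^N$, that contain $y_t$ and every $x_t^i$ and satisfy
\begin{equation}\label{rate}
\limsup_{t\to\infty}t^{-1}\ln|H_t|\le\ln a+\lambda<0 .
\end{equation}
(ii) If $ae^\lambda\ge1$ and $\det A\ne0$, almost no orbit of Eq.~(\ref{driven}) synchronizes.
(iii) For $f(x)=4x(1-x)$ and for every full skew tent map, Eq.~(\ref{lin}) implies (P). For these maps Eq.~(\ref{lin}) is therefore the exact condition for global synchronization of the driven lattice, for every invertible $A$.}
\medskip

To prove (i), set $H_0=\mathcal I$ and $H_{t+1}=af(H_t)+\epsilon_2y_{t+1}$. Each $H_t$ is an interval containing $y_t$. Since $A/a$ is a stochastic matrix, it also contains all the $x_t^i$, by induction. We combine the usual local estimate \cite{AYYK} with the idea of a contracting input sequence, which is familiar from random iterations \cite{DF}.

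Let $\Gamma_\delta(y)$ be the larger of $\delta$ and $\sup_{|x-y|\le\delta}|f'(x)|$. By monotone convergence, $\int\ln\Gamma_\delta\,d\mu\to\lambda$ as $\delta\to0$. Fix $\delta$ with $\ln a+\int\ln\Gamma_\delta\,d\mu<0$. An interval of length at most $\delta$ containing $y_t$ has its length multiplied by at most $a\Gamma_\delta(y_t)$ in one step. By the ergodic theorem,
\[
r(y_0)=\delta\Big/\sup_{t\ge0}\prod_{s<t}a\Gamma_\delta(y_s)
\]
is positive almost everywhere, and an interval containing $y_0$ of length at most $r(y_0)$ shrinks exponentially.

Let $U_\eta$ be the set of points of $\mathcal I$ within $\eta$ of $\bar x$. By (P) we can choose $\eta>0$ and $\sigma<1$ such that $|R_y'(x)|\le\sigma$ for $x\in U_{3\eta}$, $y\in U_\eta$, and such that $f^p$ has a contracting inverse branch $\psi:U_\eta\to U_\eta$ fixing $\bar x$. Choose $l$ with $R_{\bar x}^{\,l}(\mathcal I)\subset U_{\eta/2}$. Choose also $r_0>0$ and a set $X\subset U_\eta$ of positive measure on which $r\ge r_0$.

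Suppose that $y_0\in\psi^n(X)$ with $n$ large. The first $lp$ values of the drive are then arbitrarily close to the cycle, so $H_{lp}\subset U_\eta$ by uniform continuity. For $l\le j\le n$, the interval $H_{jp}$ contains the point $y_{jp}\in U_\eta$. By induction it lies in $U_{3\eta}$ and has length at most $2\eta\sigma^{j-l}$. For large $n$ this gives $|H_{np}|\le r_0$ with $y_{np}\in X$, so $H_t$ shrinks exponentially.

Fix such an $n$. The set $\psi^n(X)$ has positive measure, so almost every drive enters it at some time. At that time $H_t\subset\mathcal I$ and the argument applies. Once $|H_t|\to0$, the one-step bound holds eventually for every $\delta$, which gives Eq.~(\ref{rate}).

To prove (ii), fix a typical $y_0$. Let $\Sigma_{k,T}$ be the set of states at time $T$ whose orbits obey $\|{\bf x}_t-y_t{\bf 1}\|\le e^{-t/k}$ for all $t\ge T$. The integrability assumptions imply that $|f'(y_t)|$ and the distance from $y_t$ to the break points are at least $e^{-o(t)}$. For large $T$, the difference ${\bf v}_t$ of two such orbits therefore satisfies
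\[
{\bf v}_{t+1}=af'(y_t)\,P\,(I+\Delta_t){\bf v}_t,\qquad P=A/a,
\]
with $\|\Delta_t\|\le e^{-t/2k}$. Increase $T$ until $\prod_{t\ge T}(1+\|\Delta_t\|)\le3/2$. Since $\|P\|=1$, the vector ${\bf v}_t/\prod_{s=T}^{t-1}af'(y_s)$ differs from $P^{t-T}{\bf v}_T$ by at most $\|{\bf v}_T\|/2$.

If ${\bf v}_T$ were a nonzero multiple of ${\bf 1}=P{\bf 1}$, then $ae^\lambda\ge1$ would give $\|{\bf v}_t\|\ge e^{-o(t)}$, which is impossible. So $\Sigma_{k,T}$ meets each line parallel to ${\bf 1}$ at most once, and it is a null set. Its preimage at time $0$ is also null, because the Jacobian vanishes almost nowhere. Countably many such preimages cover the synchronizing states.

For (iii), the logistic map has $\lambda=\ln2$, so Eq.~(\ref{lin}) reads $s\equiv2a<1$. Take $\bar x=3/4$, whose multiplier is $-2$. In the variable $w=2x-3/2\in[-3/2,1/2]$, the map $R_{\bar x}$ is $w\mapsto-sw(1+w)$, with range in $[-3/4,1/4]$. On that range, two steps multiply $w$ by the nonnegative factor
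\[
s^2(1+w)[1-sw(1+w)]\le s\,(1-2w^2-w^3)\le s .
\]
The first inequality holds because $s[1-sw(1+w)]$ increases with $s\in[0,1]$. Hence (P) holds.

The skew tent map is $f=x/c$ on $[0,c]$ and $f=(1-x)/(1-c)$ on $[c,1]$. Let $m$ be the smaller of the two slopes in modulus. Then $1<m\le e^\lambda$. Take for $\bar x$ the fixed point on the branch with that slope. By concavity, the slopes of chords through $(\bar x,\bar x)$ lie in $[0,m]$ if $\bar x=0$, and in $[-m,1]$ otherwise. Thus $|R_{\bar x}(x)-\bar x|\le am|x-\bar x|$ with $am<1$. This completes the proof of Theorem~1.

We now turn to the autonomous system, with $f(x)=4x(1-x)$. The spread $\max_{i,j}|x_t^i-x_t^j|$ is multiplied by at most $4a$ in each step, so every orbit synchronizes when $\epsilon_2>3/4$. This is the familiar largest-slope bound. For the driven lattice, Theorem~1 lowers it to $\epsilon_2>1/2$. For the autonomous system it cannot be lowered at all.

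\medskip
\noindent{\bf Theorem 2.} {\it Let $f(x)=4x(1-x)$ and $1/2\le\epsilon_2<3/4$. There are positive constants $\eta$, $c_0$ and $N_0$, depending only on $\epsilon_2$, with the following property. If $N\ge N_0$ and $\|A-aI\|\le\eta$, then Eq.~(\ref{auto}) has at least $e^{c_0N}$ asymptotically stable periodic orbits that are not synchronized. For the ring this covers $0\le\epsilon_1\le\eta/2$.}
\medskip

The attractors are asymmetric two-cluster states, of the kind studied in Ref.~\cite{PMM}. We construct them in the same way as periodic windows arise near a homoclinic tangency \cite{PT}. The large cluster passes through the critical point and then lingers near $x=0$, where it is transversally unstable. The small cluster pushes it away, just enough to return it to the critical point.

Start with $A=aI$, where $1/4<a\le1/2$. Put a fraction $q$ of the elements at $x=y+d$ and the rest at $y$. With $\kappa=\epsilon_2q/a$, Eq.~(\ref{auto}) becomes
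\begin{equation}\label{two}
\begin{aligned}
d_{t+1}&=4a\,d_t(1-2y_t-d_t),\\
y_{t+1}&=f(y_t)+\kappa\,d_{t+1}.
\end{aligned}
\end{equation}
Here $x_t$ and $y_t$ stay in $[0,1]$, and $|d_t|\le1/2$ for $t\ge1$.

The map $af$ is a logistic map with parameter $4a\in(1,2]$. Its fixed point $x_*=1-1/4a$ has multiplier $2-4a\in[0,1)$ and attracts $(0,1)$, uniformly on compact sets. Choose a closed interval $B\subset(0,1)$ around $x_*$, and numbers $y_*>0$ and $\sigma<1$, such that for $0\le y\le y_*$ the map $d\mapsto4ad(1-2y-d)$ sends $B$ into itself with slope $|af'(y+d)|\le\sigma$. Choose $m\ge1$ with $\sin^2(2^{-m}\pi/3)<y_*$, and put $u_*=9^{-m}(\min B)/2$. Define
\[
D_1=4au^2,\quad D_{t+1}=af(D_t),\quad C(u)=\sum_{t\ge1}4^{-t}D_t .
\]
We seek an orbit of large period $n$ with
\[
d_0=u,\qquad y_0=\tfrac12+4^{-n}Y,\qquad \kappa=4^{-n}\theta^2/C(u).
\]
The unknowns range over the box
\begin{equation}\label{box}
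u_*\le u\le\tfrac25,\qquad\tfrac\pi6\le\theta\le\tfrac\pi3,\qquad|Y|\le10Ke^{2K},
\end{equation}
where $K$ is the maximum of $\theta^2/C(u)$ over the first two ranges. Below, $o(1)$ refers to $n\to\infty$ and is uniform on this box.

We first follow the large cluster. One step gives $d_1=-D_1+o(1)$ and $1-y_1=\kappa[D_1+o(1)]$. The points $(y,d)$ and $(1-y,-d)$ have the same image under Eq.~(\ref{two}), so in this paragraph we replace $(y_1,d_1)$ by its reflection. From $y_{t+1}\le4y_t+\kappa$ we obtain
\begin{equation}\label{ybound}
y_t\le\kappa4^t\le K4^{t-n}.
\end{equation}
It follows that $d_t\to D_t$ for each fixed $t$. Summing the second line of Eq.~(\ref{two}) gives
\[
4^{n-t}y_t=4^n\kappa\sum_{s=1}^t4^{-s}d_s-\sum_{s=1}^{t-1}4^{n-s}y_s^2+o(1).
\]
For $t=n-i$ with $i$ fixed, the first term tends to $\theta^2$ by dominated convergence, and the second is $O(4^{-i})$ by Eq.~(\ref{ybound}). Hence $y_{n-i}=\sin^2\phi$ with $2^i\phi=\theta+O(4^{-i})+o(1)$. Over the last $i$ steps the term $\kappa d$ is $o(1)$, and $f(\sin^2\phi)=\sin^22\phi$. Letting first $n$ and then $i$ tend to infinity, we find for each fixed $j\ge0$
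\begin{equation}\label{ylim}
y_{n-j}=\sin^2(2^{-j}\theta)+o(1).
\end{equation}
By Eqs.~(\ref{ybound}) and (\ref{ylim}), $y_t\le y_*$ for $2\le t\le n-m$, and $y_t\le1/4+o(1)$ for $2\le t<n$.

Next we follow the small cluster. At some time $t_0\ge2$, independent of $n$, $D_t$ is in the interior of $B$ for all $u$. Therefore $d_t\in B$ for $t_0\le t\le n-m$. Equation~(\ref{two}) also gives $d_t\le a(1-y_t)+o(1)$. For $n-m\le t<n$ this yields $x_t\le5/8+o(1)$, so $1-x_t-y_t\ge1/9$ and $d_{t+1}\ge d_t/9$. For $t=n$ it yields $d_n\le3/8+o(1)$. Thus
\begin{equation}\label{dret}
2u_*\le d_n<2/5 .
\end{equation}

We now estimate the derivative $M$ of the $n$-step map at fixed $\kappa$. A tangent vector $(\xi,\zeta)$ in the $(d,y)$ plane evolves according to
\[
\xi_{t+1}=\alpha_t\xi_t+\gamma_t\zeta_t,\qquad\zeta_{t+1}=\beta_t\zeta_t+\kappa\xi_{t+1},
\]
where $\alpha_t=af'(x_t)$, $\beta_t=f'(y_t)$ and $\gamma_t=-8ad_t$. We have $|\alpha_t|,|\gamma_t|\le2$ and $|\beta_t|\le4$, and the determinant of one step is $\alpha_t\beta_t$. All but a bounded number of the $|\alpha_t|$ are at most $\sigma$, so $\alpha_1\cdots\alpha_{n-1}=o(1)$. Also
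\begin{equation}\label{beta}
\prod_{t=0}^{n-1}\beta_t=2Y\omega,\qquad\omega=(2y_1-1)\prod_{t=2}^{n-1}(1-2y_t).
\end{equation}
Since $1-2y\ge e^{-4y}$ on $[0,1/3]$, Eq.~(\ref{ybound}) gives $e^{-2K}/2\le\omega\le1$.

The quantity $V_t=|\zeta_t|+\kappa|\xi_t|$ obeys $V_{t+1}\le4(1+\kappa)V_t$. For large $n$ and $1\le t\le n$ it follows that
\begin{equation}\label{V}
|\zeta_t|\le4^tV_1,\qquad|\xi_t|\le|\alpha_1\cdots\alpha_{t-1}\xi_1|+4^tV_1 .
\end{equation}
Let $Q$ be the derivative from time $1$ to time $n$. Then
\[
\operatorname{tr}M=(\alpha_0,\gamma_0)\,Q\,(1,\kappa)^{\sf T}+\beta_0Q_{22}.
\]
By Eq.~(\ref{V}) with $V_1=2\kappa$, the first term is at most $8K+o(1)$ in modulus. For $(\xi_1,\zeta_1)=(0,1)$, Eq.~(\ref{V}) gives $|\xi_t|\le4^t$, so that
\[
|Q_{22}-\beta_1\cdots\beta_{n-1}|\le\sum_{t=2}^n4^{n-t}\kappa\,4^t\le nK .
\]
Since $\beta_0=-8Y4^{-n}$, we conclude that
\begin{equation}\label{trace}
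|\operatorname{tr}M-2Y\omega|\le9K .
\end{equation}

The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map from a box in $k$ dimensions to $k$-space has a zero if, for every $i$, its $i$th component has opposite signs on the $i$th pair of faces. By Eqs.~(\ref{dret}), (\ref{ylim}) and (\ref{trace}), it applies to $(d_n-d_0,\;y_n-y_0,\;\operatorname{tr}M)$ on the box (\ref{box}). For every large $n$ we obtain a fraction $\bar q\in(0,1)$ and a cycle of Eq.~(\ref{two}) with $d_0\ge u_*$ and $\operatorname{tr}M=0$.

By Eq.~(\ref{beta}), $\det M=\prod\alpha_t\beta_t=o(1)$, so both eigenvalues of $M$ are $o(1)$. The multipliers for splitting the small and the large cluster are $\prod\alpha_t$ and $a^n\prod\beta_t$, and these are $o(1)$ too. Fix $n$ such that all four multipliers have modulus less than one.

It remains to pass to the lattice. Let $S$ be any set of $\lfloor\bar qN\rfloor$ sites. Let ${\bf z}_t$ have the value $x_t$ on $S$ and $y_t$ on its complement $S^c$, and define
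\begin{multline*}
\mathcal L_t{\bf v}=a\operatorname{diag}[f'(z_t^i)]\,{\bf v}\\
+\epsilon_2\big[\bar qf'(x_t)\langle v\rangle_S+(1-\bar q)f'(y_t)\langle v\rangle_{S^c}\big]{\bf 1},
\end{multline*}
where brackets denote averages. Split ${\bf v}$ into a part constant on each cluster and two parts of zero mean, supported on $S$ and on $S^c$. The projections have norm at most $2$. The product of the $\mathcal L_t$ over a period acts on these parts by $M$ and by the two splitting multipliers. Hence the product over $k$ periods has norm at most $1/4$, for some $k$ independent of $N$ and $S$.

Let $\Phi$ be the map (\ref{auto}), and put $\varrho=\|A-aI\|+1/N$. With constants independent of $N$ and $S$,
\begin{align*}
\|\Phi({\bf z}_t)-{\bf z}_{t+1}\|&=O(\varrho),\\
\|D\Phi({\bf x})-\mathcal L_t\|&=O(\varrho+\|{\bf x}-{\bf z}_t\|).
\end{align*}
Choose $r<u_*/3$ small, and then $\varrho$ small. On the points of $[0,1]^N$ within $r$ of ${\bf z}_0$, the map $\Phi^{kn}$ has Lipschitz constant at most $1/2$, and it moves ${\bf z}_0$ by at most $r/2$. It therefore has an attracting fixed point there, whose spread is at least $u_*/3$. Different sets $S$ give different points, so there are at least $\binom{N}{\lfloor\bar qN\rfloor}/kn$ orbits. This proves Theorem~2.

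As a further application we take the logarithmic map used in Ref.~\cite{PC}, written as $f(x)=b+\ln|x|$ with $-1<b<1$ \cite{KK}. Its slope is unbounded, so largest-slope criteria give no condition at all. Theorem~1(i) does not apply either, because an interval containing $0$ has an unbounded image.

\medskip
\noindent{\bf Theorem 3.} {\it Let $f(x)=b+\ln|x|$ with $|b|<1$.
(i) If $\epsilon_2>1/2$ and $\det A\ne0$, then Eq.~(\ref{lin}) holds and the driven system synchronizes globally, for every $N$.
(ii) For every $\epsilon_2\in(0,1)$ and every large $N$, there is a symmetric invertible $A$ with positive entries for which the autonomous system has an asymptotically stable inhomogeneous fixed point.}
\medskip

We begin with the statistics of the drive. Put $c=e^{-b}$ and $g(s)=ce^s$, so that $f(g(s))=s$ and $g(s)\ge s+1-b$. The modulus $r=|y|$ evolves by $r\mapsto|b+\ln r|$. We claim that this map has an ergodic invariant probability $\nu$ equivalent to Lebesgue measure, with density at least some $p_0>0$ on $(0,c)$, and that $\ln r$ is $\nu$-integrable.

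The first return map to $(0,c)$ has full branches. With $s_k=g^k(s)$ and $n\ge0$, their inverses satisfy
\[
\psi_n(s)=ce^{-s_n},\qquad|\psi_n'|=ce^{-s_n}s_1\cdots s_n .
\]
The ratio $|\psi_{n+1}'/\psi_n'|=s_{n+1}^2e^{-s_{n+1}}/c$ tends to zero uniformly, so $\sup|\psi_n'|$ decays faster than exponentially. Each $\psi_n$ is a composition of exponentials and has negative Schwarzian derivative. Hence $|\psi_n'|$ has no interior local minimum, and its variation is at most $2\sup|\psi_n'|$.

These branches contract uniformly. For $b\ge0$, the inequality $s_{k+1}-s_k\ge s_k(s_k-s_{k-1})$ gives $s_1\cdots s_n<ce^{s_n}/(s_1-s)$. Also $s_1-s\ge c-(1-c)s\ge c^2$, so $|\psi_n'|<1$. For $b<0$ we have $1<c<e$, and we use the metric $e^{-s/2}ds$. The contraction factor of $\psi_0$ is $(c\psi_0e^{-\psi_0})^{1/2}\le(c/e)^{1/2}$. For $n\ge1$ the factor is at most $|\psi_n'|e^{s/2}$. This equals $c^{1/2}s_1^{3/2}e^{-s_1}<0.7$ for $n=1$, and decreases with $n$ because the ratio above is at most $4e^{-2}$.

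Rychlik's theorem \cite{Ry} concerns piecewise monotone interval maps $T$ with countably many branches, such that $1/|T'|$, set to zero at the branch ends, has bounded variation and supremum below one. It states that an invariant density exists and that all invariant densities have bounded variation. Here such a density is bounded below on some interval, hence on a cylinder. Because the branches are full, it is then bounded below on all of $(0,c)$. This also forces ergodicity, since otherwise an invariant density would vanish on a set of positive measure. The return time $n+1$ is integrable, and spreading the measure along the excursions gives $\nu$. The sum of $\ln r$ over an excursion is $\ln|\psi_n'|$, which is integrable, and $\ln r\ge\ln c$ outside $(0,c)$. This proves the claim, with $\lambda=-\int\ln r\,d\nu$. For a typical drive, $\sum_{t\le T}|y_t|=O(T)$ and $\ln|y_t|=o(t)$.

Next we bound the lattice by a volume argument. Fix a typical $y_0$. The map ${\bf x}_0\mapsto{\bf x}_T$ is at most $2^{NT}$ to one, with Jacobian $J_T=|\det A|^T\prod_{t<T}\prod_i|x_t^i|^{-1}$. Therefore
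\[
\int J_T\prod_i\frac{1}{1+(x_T^i)^2}\,d{\bf x}_0\le(2^T\pi)^N .
\]
Multiply by $2^{-NT}T^{-2}$ and sum over $T$. For almost every ${\bf x}_0$ the resulting series converges, so
\begin{multline}\label{vol}
-\sum_{t<T}\sum_i\ln|x_t^i|\le T\ln\frac{2^N}{|\det A|}\\
+2N\ln(1+\|{\bf x}_T\|)+O(\ln T).
\end{multline}
Applied to the drive itself, this argument gives $\lambda\le\ln2$. So Eq.~(\ref{lin}) holds when $a<1/2$. Moreover, $\|{\bf x}_{t+1}\|\le1+|y_{t+1}|+\sum_i\big|\ln|x_t^i|\big|$. With Eq.~(\ref{vol}) this yields
\[
\sum_{t\le T}\|{\bf x}_t\|\le O(T)+2N\sum_{t\le T}\ln(1+\|{\bf x}_t\|).
\]
Since $2N\ln(1+s)\le s/2+{\rm const}$, it follows that
\begin{equation}\label{tight}
\limsup_{T\to\infty}\frac1T\sum_{t\le T}\|{\bf x}_t\|<\infty .
\end{equation}
We will show that an orbit that fails to synchronize violates Eq.~(\ref{tight}).

The error ${\bf d}_t={\bf x}_t-y_t{\bf 1}$ obeys
\begin{equation}\label{err}
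d_{t+1}^i=\sum_jA_{ij}\ln|1+d_t^j/y_t| .
\end{equation}
Take $\sigma\in(a,1/2)$, and $\gamma>0$ such that $\|{\bf d}_t\|\le\gamma|y_t|$ implies $\|{\bf d}_{t+1}\|\le\sigma\|{\bf d}_t\|/|y_t|$. By induction, the orbit synchronizes if
\[
\|{\bf d}_0\|\le\gamma\inf_{t\ge0}\sigma^{-t}\prod_{s\le t}|y_s| .
\]
The right side is positive almost everywhere, so it is bounded below on a compact set $X_0\subset[2,3]$ of positive measure. When $y_t\ge2$ and $\|{\bf d}_t\|\le1$, Eq.~(\ref{err}) at least halves the error. For large $j$, therefore, every state with $y\in X=g^j(X_0)$ and $\|{\bf d}\|\le1$ synchronizes.

Let $Z=\{ce^{-s}:s\in g(X)\}$, a compact subset of $(0,1)$ of positive measure. Suppose that
\begin{equation}\label{ord}
y\in Z,\qquad y/2\le x^i\le g(1)\quad\hbox{for all }i .
\end{equation}
One step later $y=-s$ with $s\in g(X)$, and $-s-a\ln2\le x^i\le a-\epsilon_2s$. If $j$ was chosen large enough, all ratios $x^i/y$ then lie in $[1/2,2]$. After another step, $y\in X$ and $\|{\bf d}\|<1$. So Eq.~(\ref{ord}) implies synchronization.

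A deep excursion of the drive produces the situation (\ref{ord}). For $z\in Z$ write $z_k=g^k(z)$, and let $E_m=\{ce^{-z_m}:z\in Z\}$ with $m$ large. Suppose that $|y_0|=ce^{-z_m}$ and $\|{\bf x}_0\|,\|{\bf x}_1\|\le e^{z_m}$. The next values of the drive are $-z_m,z_{m-1},\dots,z_0$. Because $\epsilon_2>a$,
\[
x_1^i\le a(b+z_m)-\epsilon_2z_m\le-c .
\]
Hence $0\le f(x_1^i)\le b+z_m$, and so $\epsilon_2z_{m-1}\le x_2^i\le z_m$.

From then on, as long as the elements stay positive, the bound $x^i\le z_{k+1}$ at $y=z_k$ is reproduced at each step. Let $e_k$ be the largest deficit $\max_i(z_k-x^i)^+$ at $y=z_k$. Equation~(\ref{err}) gives $e_{m-2}\le a\ln2$, and $e_{k-1}\le e_k/z_k$ whenever $e_k\le z_k/2$. The products $z_{k+1}\cdots z_{m-2}$ tend to infinity with $m$, uniformly in $z\in Z$ and $0\le k\le m-3$. For large $m$, induction gives $e_k\le z_k/2$ down to $k=0$, and this is Eq.~(\ref{ord}).

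An orbit that does not synchronize must therefore have $\|{\bf x}_t\|+\|{\bf x}_{t+1}\|>c/|y_t|$ whenever $|y_t|\in E_m$. By the ergodic theorem, the limit superior in Eq.~(\ref{tight}) is at least
\[
\frac c2\int_{E_m}\frac{d\nu}{r}\ge\frac{cp_0}2\,|g^m(Z)| .
\]
This diverges with $m$, since $(g^m)'=z_1\cdots z_m\to\infty$. The contradiction proves (i).

For (ii), we place two elements on opposite sides of the singularity, so that their large slopes cancel. Define $h$ by $af(2)+\epsilon_2h=-2$. Since $2+f(2)>0$, we have $h<-2$. Put
\begin{gather*}
R=4+N|h+2|/2,\qquad u=\epsilon_2h+af(R),\\
\Delta=(R+2u)/a,\qquad s=Re^{-\Delta},\\
\tau=u/\Delta,\qquad w=a-\tau,\qquad\eta=s/\Delta .
\end{gather*}
For large $N$ we have $0<\eta\ll\tau\ll a$. Let $A$ equal $aI$ on the sites $5,\dots,N$, and on the first four sites let it be
\[
\frac12\begin{pmatrix}
\tau-2\eta&\tau&w+\eta&w+\eta\\
\tau&\tau+2\eta&w-\eta&w-\eta\\
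w+\eta&w-\eta&2\tau&0\\
w+\eta&w-\eta&0&2\tau
\end{pmatrix}.
\]
The state ${\bf x}=(s,-s,-R,-R,-2,\dots,-2)$ has mean $h$. Using $f(\pm s)=f(R)-\Delta$, one checks row by row that ${\bf x}=A{\bf f}({\bf x})+\epsilon_2h{\bf 1}$. Averaging this identity, with $A$ symmetric, shows that the mean field is $h$. So ${\bf x}$ is a fixed point of Eq.~(\ref{auto}).

Write $\phi_i=\delta x^i/x^i$, with mean $\bar\phi$. Put $\phi_+=(\phi_1+\phi_2)/2$, $\phi_-=\eta(\phi_1-\phi_2)$ and $\chi=(\phi_3+\phi_4)/2$. The linearized map is
\begin{align*}
\phi_+'&=(\chi-\phi_+)/\Delta,\\
\phi_-'&=(2\epsilon_2\bar\phi+2\tau\phi_+-\phi_-+2w\chi)/\Delta,\\
\phi_i'&=-(\epsilon_2\bar\phi+w\phi_++\tfrac12\phi_-+\tau\phi_i)/R,\quad i=3,4,\\
\phi_i'&=-(\epsilon_2\bar\phi+a\phi_i)/2,\quad i\ge5 .
\end{align*}
For large $N$ it contracts the norm $\max(|\phi_\pm|,|\phi_3|,\dots,|\phi_N|)$ by a factor $1/2$. The fixed point is thus asymptotically stable, and it persists under small changes of $A$. Mixing $A$ with a small generic amount of $a(I+{\bf 1}{\bf 1}^{\sf T}/N)/2$ makes it positive and invertible. This proves Theorem~3.

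In summary, the linear equivalence of driven and autonomous coupled maps does not extend to their global dynamics. A chaotic drive eventually shadows every cycle of the local map, and a single globally synchronizing cycle suffices to make the Lyapunov criterion exact for lattices of any size. A mean field can instead be locked into a periodic state by a small minority of the elements. For the logistic map, the couplings needed for global synchronization on all networks are exactly $1/2$ and $3/4$. Some cases remain open. We have not treated matrices with negative entries, which include the short-wave boundary of Ref.~\cite{PC}. Theorem~2 covers the ring only for weak local coupling, and the networks of Theorem~3(ii) are not rings. For the driven logarithmic map, the proof of Theorem~1(ii) carries over and excludes synchronization for $\epsilon_2\le1-e^{-\lambda}$, but the range $1-e^{-\lambda}<\epsilon_2\le1/2$ is not decided here.

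\end{document}
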